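# Hyperplane sections of domains: short proofs of Varbaro's theorems and a solution of Lyubeznik's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varbaro showed that the nerve of the minimal primes of a principal ideal in a four-dimensional graded domain can have nonzero first homology. We prove this by inspecting the monomials of one explicit ring. Our nerve is the empty triangle, and the ring also solves the problem of Lyubeznik that Varbaro left open. We then give a short proof of Varbaro's complementary vanishing theorem, valid in every characteristic and without his Du Bois hypothesis.

## 1. Known results and what is new

A *graded algebra* is a finitely generated $\mathbb N$-graded algebra $R$ over a field $k=R_0$. Write $\mathfrak m=R_{>0}$. The *Lyubeznik complex* $\mathfrak L(R)$ has the minimal primes of $R$ as vertices. A set of them is a face when the radical of their sum is not $\mathfrak m$. Thus $\mathfrak L(R)$ is the nerve of the irreducible components of $\operatorname{Proj}R$.

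Let $k$ be separably closed. Katzman, Lyubeznik and Zhang [KLZ], extending a theorem of Hartshorne, proved that $\operatorname{depth}R\ge3$ implies $\widetilde H_1(\mathfrak L(R);k)=0$. By analogy with Grothendieck's connectedness theorem, one may ask whether $\widetilde H_1(\mathfrak L(R/xR);k)=0$ whenever $R$ is a domain of dimension at least $4$ and $x\in\mathfrak m$ is homogeneous. Varbaro [V] proved two results on this question.

1. **The main result** [V, Example 3.4]. There are a four-dimensional graded domain $R$ and an element $x$ of degree one with $\widetilde H_1(\mathfrak L(R/xR);k)\neq0$.
2. **A vanishing theorem** [V, Theorem 2.11]. Suppose that $\operatorname{char}k=0$, and that $X=\operatorname{Proj}R$ is connected, $(S_3)$ and Du Bois in codimension $2$, with $H^1(X,\mathcal O_X)=0$. Then $\widetilde H_1(\mathfrak L(R/xR);k)=0$ for all homogeneous $x\in\mathfrak m$.

In (2), the assumption $\dim R\ge4$ from the question is implicit. It is used in the proof in [V], and it is necessary, as $R=k[a,b,c]$, $x=abc$ shows.

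I know of no simpler proofs in the literature than those in [V]. The example is quoted in [CDV], where its initial ideal is the point of interest. We prove stronger forms of both results.

**Theorem A.** *Over any field there are a four-dimensional graded domain $R$ and an element $t\in R_1$ such that $tR$ is the intersection of three primes of height $1$, the sum of any two of them has height $2$, and the sum of all three is $\mathfrak m$. In particular, $\mathfrak L(R/tR)$ is the boundary of a triangle and $\widetilde H_1(\mathfrak L(R/tR);k)\cong k$.*

Lyubeznik asked in 2017 for a ring with exactly these heights. This is [V, Problem 2.8], which is left open there.

**Theorem B.** *Let $R$ be a graded algebra over an algebraically closed field $k$ of any characteristic. Suppose that $X=\operatorname{Proj}R$ has depth at least $3$ at every closed point and that $H^1(X,\mathcal O_X)=0$. Then $\widetilde H_1(\mathfrak L(R/xR);k)=0$ for every homogeneous $x\in\mathfrak m$.*

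**How the proofs are simpler.** The proof of (1) in [V] computes Gröbner bases of Segre products and represents a monomial order by a weight. It then homogenizes, finds the homology of a Stanley–Reisner complex, and applies the nerve lemma. We keep Varbaro's idea of using the product of a nodal cubic and a line, but we degenerate only the cubic. The special fibre is then a triangle times a line, and its three components can be read off directly. None of the steps just listed is needed.

The proof of (2) in [V] uses Kodaira-type vanishing for Du Bois singularities and the exponential sequence. It also uses theorems of Ogus, Hartshorne–Lichtenbaum, Huneke–Lyubeznik and [KLZ] on local cohomology. Ours uses long exact sequences in the Zariski topology and one textbook lemma of Serre.

## 2. Proof of Theorem A

Put
$$
B=\frac{k[t,a,b,c,u,v]}{\bigl(abc-t(b^3+c^3)\bigr)},\qquad
R=k[\,t,\ au,\ av,\ bu,\ bv,\ cu,\ cv\,]\subset B .
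$$
The relation is linear in $t$ with coprime coefficients, so it is irreducible. It is homogeneous when $a$ has degree $2$ and the other variables have degree $1$. Hence $R$ is a graded domain and $0\ne t\in R_1$.

There is a second grading on $B$, in which $a,b,c$ have weight $1$, the variables $u,v$ have weight $-1$, and $t$ has weight $0$. Its weight-zero part is $R$. Therefore $R/tR$ is the weight-zero part of
$$
B/tB=k[a,b,c,u,v]/(abc).
$$
So $R/tR$ has as a basis the weight-zero monomials in $a,b,c,u,v$ that are not divisible by $abc$.

Consider the ideals
$$
\mathfrak p_a=(t,au,av),\qquad \mathfrak p_b=(t,bu,bv),\qquad \mathfrak p_c=(t,cu,cv)
$$
of $R$. Modulo $t$, they are spanned by the basis monomials divisible by $a$, by $b$ and by $c$, respectively. It follows that $\mathfrak p_a\cap\mathfrak p_b\cap\mathfrak p_c=tR$ and that
$$
R/\mathfrak p_a=k[bu,bv,cu,cv],\qquad
R/(\mathfrak p_a+\mathfrak p_b)=k[cu,cv],\qquad
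R/(\mathfrak p_a+\mathfrak p_b+\mathfrak p_c)=k .
$$
These are subrings of the polynomial ring $k[b,c,u,v]$, so they are domains. Their dimensions are $3$, $2$ and $0$. The same holds after permuting $a,b,c$.

Thus $\mathfrak p_a,\mathfrak p_b,\mathfrak p_c$ are the minimal primes of $tR$, and $\dim R=\dim R/tR+1=4$. In a finitely generated domain over a field, $\operatorname{ht}I=\dim R-\dim R/I$. So the heights are $1$, $2$ and $4$. ∎

### Variants

**A standard grading.** Some Veronese subring $R^{(m)}$ is standard graded, and $t^m$ is a linear form in it. Neither $\operatorname{Proj}R$ nor the closed subset $V(t)$ changes. So $t^m$ again has three minimal primes, with the same heights of sums.

**A complete local domain.** Lyubeznik's original formulation asks for a complete local domain. The $\mathfrak m$-adic completion of a graded domain $D$ is $\prod_nD_n$, which is a domain because lowest-degree terms multiply. Hence $\widehat R$ is a domain, and the three primes extend to primes of $\widehat R$. Completion preserves finite intersections of ideals and the heights above. So $(\widehat R,t)$ solves this form of the problem too.

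**Other dimensions.** Let $n\ge2$ and $r\ge1$. Use the relation $a_0\cdots a_n-t(a_1^{n+1}+a_2^{n+1})$, with $\deg a_0=2$, and replace $u,v$ by $u_1,\dots,u_r$. The same proof gives a domain of dimension $n+r$ in which $t$ has $n+1$ minimal primes. The sum of any $j\le n$ of them has height $j$, and the sum of all is $\mathfrak m$. After passing to a Veronese subring, this solves [V, Problem 3.5] for the boundary of the $n$-simplex in every permitted dimension.

## 3. Proof of Theorem B

In this section $k$ is algebraically closed. All sheaves are in the Zariski topology, and $k_Y$ denotes the sheaf of locally constant $k$-valued functions on $Y$.

We use the Enriques–Severi–Zariski lemma in the form given by Serre [S].

> If $X\subset\mathbb P^N$ is a closed subscheme of depth at least $3$ at every closed point, then $H^2(X,\mathcal O_X(-m))=0$ for $m\gg0$.

Indeed, for $m\gg0$ this group is dual to $H^0\bigl(\mathcal Ext^{N-2}(\mathcal O_X,\omega_{\mathbb P^N})(m)\bigr)$ by [H, III.6.9 and III.7.1]. The $\mathcal Ext$ sheaf vanishes by the Auslander–Buchsbaum formula.

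The complex $\mathfrak L(R/xR)$ does not change when $x$ is replaced by a power. Taking a large and sufficiently divisible power, we may assume that $x$ is a section of a line bundle $L$ on $X$ with
$$
H^2(X,L^{-1})=0 .
$$
(Thickening a divisor in this way is the standard device of Grothendieck's Lefschetz theory.) Let $Y$ be the zero scheme of $x$. Its ideal sheaf $\mathcal I$ is the image of $x\colon L^{-1}\to\mathcal O_X$. We allow $x$ to be a zerodivisor.

**Step 1. The map $H^1(Y,k_Y)\to H^1(Y,\mathcal O_Y)$ is zero.**

Let $\mathcal K$ be the kernel of the surjection $k_X\to k_Y$. Regarding constants as regular functions maps the sequence $0\to\mathcal K\to k_X\to k_Y\to0$ to the sequence $0\to\mathcal I\to\mathcal O_X\to\mathcal O_Y\to0$. This gives a commutative square
$$
\begin{array}{ccc}
H^1(Y,k_Y)&\longrightarrow&H^2(X,\mathcal K)\\
\downarrow&&\downarrow\\
H^1(Y,\mathcal O_Y)&\longrightarrow&H^2(X,\mathcal I).
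\end{array}
$$
The bottom arrow is injective, because $H^1(X,\mathcal O_X)=0$.

A section $h$ of $\mathcal K$ over an open set $U$ is locally constant and vanishes on $U\cap Y$. It therefore vanishes on a neighbourhood of $U\cap Y$. So $h/x$, defined on $U\setminus Y$, extends by zero to a section of $L^{-1}$ over $U$. Thus $\mathcal K\to\mathcal I$ factors through $L^{-1}$, and the right arrow is zero. Hence the left arrow is zero.

**Step 2. Every $1$-cocycle on the nerve of the components of $Y$ is a coboundary.**

Let $Z=Y_{\rm red}$, with reduced irreducible components $Z_1,\dots,Z_s$. By Step 1, the map $H^1(Z,k_Z)\to H^1(Z,\mathcal O_Z)$ is zero. Put
$$
\mathcal F=\bigoplus_j k_{Z_j}\ \subset\ \mathcal G=\bigoplus_j\mathcal O_{Z_j}.
$$
Restriction to the components embeds $k_Z$ in $\mathcal F$ and $\mathcal O_Z$ in $\mathcal G$.

A $1$-cocycle is a family $c_{ij}\in k$, defined whenever $Z_i\cap Z_j\neq\emptyset$, such that $c_{ij}+c_{jl}=c_{il}$ whenever $Z_i\cap Z_j\cap Z_l\ne\emptyset$. Given $p\in Z$, choose a component $Z_i$ through $p$. The tuple $(c_{il})_l$, indexed by the components through $p$, is a section of $\mathcal F$ near $p$. By the cocycle identity, changing $i$ adds the same constant to every entry. So these tuples glue to a global section $\gamma$ of $\mathcal F/k_Z$.

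Consider the image of $\gamma$ in $H^0(Z,\mathcal G/\mathcal O_Z)$. Its boundary in $H^1(Z,\mathcal O_Z)$ comes from $H^1(Z,k_Z)$, and so is zero. The image therefore lifts to a global section of $\mathcal G$. Since each $Z_j$ is integral and projective, this section is a tuple of constants $(b_1,\dots,b_s)$.

Now let $p\in Z_i\cap Z_j$ be a closed point. Near $p$, the tuple $(c_{il}-b_l)_l$ comes from a single regular function on $Z$, so all its entries have the same value at $p$. Comparing $l=j$ with $l=i$, and using $c_{ii}=0$, gives
$$
c_{ij}=b_j-b_i .
$$

Thus $H^1(\mathfrak L(R/xR);k)=0$, and its dual $\widetilde H_1(\mathfrak L(R/xR);k)$ vanishes too. ∎

Step 2 is an elementary, characteristic-free relative of a known fact over $\mathbb C$: the weight-zero cohomology of a proper scheme injects into the cohomology of its structure sheaf [ABW, Theorem 3.1]. We do not use that fact.

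**Theorem B contains (2).** A separably closed field of characteristic zero is algebraically closed. Let $X$ be connected and $(S_3)$, with $\dim X\ge3$. At a closed point of a component of dimension at least $3$, the depth is at least $3$. Every component through that point then has dimension at least $3$. By connectedness, all components have dimension at least $3$, so the depth is at least $3$ at every closed point.

## 4. The square-free initial ideal

Example 3.4 of [V] has a by-product: a prime ideal that has a square-free initial ideal but a non-Cohen–Macaulay quotient. Theorems A and B do not need this. For completeness we prove it directly, without S-polynomials.

Let $S=k[U_a,V_a,U_b,V_b,U_c,V_c]$, with the lexicographic order in which the variables decrease as listed. Put $g=abc-b^3-c^3$. Let $\mathfrak p$ be the kernel of the map
$$
S\to k[a,b,c,u,v]/(g),\qquad U_z\mapsto zu,\quad V_z\mapsto zv\qquad(z=a,b,c).
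$$
It is prime, since $g$ is linear in $a$ with coprime coefficients.

**Proposition.** *The ring $S/\mathfrak p$ is not Cohen–Macaulay, and $\operatorname{in}(\mathfrak p)$ is the square-free ideal*
$$
M=(U_aV_b,\ U_aV_c,\ U_bV_c,\ U_aU_bU_c,\ V_aU_bU_c,\ V_aV_bU_c,\ V_aV_bV_c).
$$

*Proof.* The three quadrics in $M$ are the leading terms of the minors $U_yV_z-V_yU_z\in\mathfrak p$. If $\mu$ is the cubic generator with $i$ factors $U$, then $\mu$ is the leading term of
$$
\mu-U_b^iV_b^{3-i}-U_c^iV_c^{3-i}\in\mathfrak p .
$$
So $M\subset\operatorname{in}(\mathfrak p)$.

Take a monomial outside $M$. List its factors in alphabetical order of their subscripts, with $V$ before $U$ for equal subscripts. Since it avoids the quadrics, every $V$ precedes every $U$. It is therefore determined by its image in $k[a,b,c,u,v]$. Since it also avoids the cubics, that image is not divisible by $abc$. Monomials not divisible by $abc$ are linearly independent modulo $g$, whose lexicographic leading term is $abc$. Hence the monomials outside $M$ are linearly independent modulo $\mathfrak p$, and $M=\operatorname{in}(\mathfrak p)$.

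For $n\ge1$, the forms of degree $n$ in $a,b,c$ modulo $g$ span a space of dimension $3n$. So $\dim_k(S/\mathfrak p)_n=3n(n+1)$, and the Hilbert series of $S/\mathfrak p$ is
$$
\frac{1+3q+3q^2-q^3}{(1-q)^3}.
$$
The numerator has a negative coefficient, so $S/\mathfrak p$ is not Cohen–Macaulay. ∎

The ideal $M$ is the one listed in [V], but the order of the variables matters. With the order $U_a>U_b>U_c>V_a>V_b>V_c$ stated there, the cubic with $i=2$ has leading term $U_b^2V_b\notin M$. The order used above corrects this.
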